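\documentclass[leqno,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exs}[thm]{\it Examples}
\newtheorem{rem}[thm]{\it Remark}
\newtheorem{disc}[thm]{\it Discussion}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\ap}{\mathrm{Ap}}
\newcommand{\dep}{\mathrm{dp}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\NN}{\mathbb{N}}

\title{Wilf's conjecture in embedding dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $S$ be a numerical semigroup with four minimal generators, Frobenius number $f$, and $n$ elements smaller than $f$. We prove that $f+1\le 4n$. This settles Wilf's conjecture in embedding dimension four, the first open case. We represent the Ap\'ery set of $S$ by a staircase in $\NN^3$, cut this staircase into rectangles, and deduce the inequality for multiplicity at least $20$. Smaller multiplicities are covered by published computations.
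\end{abstract}

\section*{Introduction}

Let $S$ be a numerical semigroup with embedding dimension $\nu$, multiplicity $m$ and Frobenius number $f$, and let $n$ be the number of elements of $S$ smaller than $f$. In 1978 Wilf \cite{W} asked whether
$$f+1\le \nu\, n .$$
The affirmative answer is known as Wilf's conjecture (see \cite{D} for a survey). It holds if $\nu\ge m/3$ (see \cite{E2}, which extends \cite{Sa}), if $f+1\le 3m$ (see \cite{E1}), if $S$ has at most $100$ gaps (see \cite{DEF}), and if $m\le 19$ (see \cite{BGOW} and \cite{KS}).

Less is known when only $\nu$ is fixed. Fr\"oberg, Gottlieb and H\"aggkvist \cite{FGH} settled the case $\nu\le 3$ by bounding $f+1$ in terms of $n$ and the type of $S$. Their argument stops there, because the type is unbounded for $\nu=4$; a recent refinement of this approach is in \cite{M}. Zhai \cite{Z} proved an asymptotic form of the inequality for every fixed $\nu$. The preprint \cite{X} confines the possible counterexamples by explicit bounds; as is stated there, the bounds are too large for an enumeration, and the existence of counterexamples is left open. To our knowledge, the conjecture was not known for any single value $\nu\ge4$.

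In this paper we prove it for $\nu=4$. We represent the Ap\'ery set as do D'Anna, Micale and Sammartano \cite{DMS}. They attach to each element of the Ap\'ery set its largest representation in the graded lexicographic order, and they read properties of $S$ from the shape of the resulting subset of $\NN^{\nu-1}$. They are interested in the rectangular shapes, which govern the complete intersection property of the associated graded ring. We show that for $\nu=4$ every shape can be cut, in each direction, into rectangles resting on the coordinate planes, except for the part lying behind one special corner. These rectangles force a gain in the averaging inequality of Zhai. The use of such shapes for Wilf's question goes back to \cite{Z} and \cite{HRW}, and the uniqueness of the special corner is known from the theory of Cayley graphs (see \cite{DF}).\\

The paper is organized as follows. In Section 1 we introduce the staircase of $S$ and prove two restrictions on its corners (cf. Lemma \ref{admissible}). In Section 2 we define the defect of a staircase, relate it to Wilf's inequality (cf. Proposition \ref{criterion}), and bound it (cf. Theorem \ref{defect}). In Section 3 we prove the main result (cf. Theorem \ref{main}).

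The argument for $m\ge20$ uses no computer. For $m\le 19$ we rely on the computer-assisted results of \cite{BGOW} and \cite{KS}.

\section{Preliminaries}

A \emph{numerical semigroup} is a submonoid $S$ of $(\NN,+)$ with finitely many \emph{gaps}, that is, elements of $\NN\setminus S$. With the notation of the Introduction, its \emph{Wilf number} is $W(S)=\nu n-(f+1)$. We will use the following result.

\begin{thm}[\cite{BGOW} for $m\le18$, \cite{KS} for $m=19$]\label{small}
If $S$ has multiplicity at most $19$, then $W(S)\ge0$.
\end{thm}

From now on $S$ is minimally generated by $m<a_1<a_2<a_3$. The \emph{Ap\'ery set} $\ap(S)$ consists of the least element of $S$ in each class modulo $m$, and its maximum is $f+m$. By Selmer's formula \cite{Se}, $S$ has $\frac1m\sum_{\omega\in\ap(S)}\omega-\frac{m-1}2$ gaps. This number is also $f+1-n$, so
\begin{equation}\label{selmer}
m\,W(S)=3m(f+m)-4\sum_{\omega\in\ap(S)}\omega\;-\;m(m-1).
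\end{equation}

Let $e_1,e_2,e_3$ be the standard basis of $\NN^3$. We order $\NN^3$ componentwise and write $|y|=y_1+y_2+y_3$. A point is \emph{positive} if all its coordinates are positive.

A \emph{staircase} is a finite set $D\subseteq\NN^3$ that contains $e_1,e_2,e_3$ and is closed downwards. Its \emph{corners} are the minimal elements of $\NN^3\setminus D$. A \emph{line in direction $i$} is a non-empty intersection of $D$ with a line parallel to $e_i$. The \emph{slice at level $s$ in direction $i$} is $\{y\in D\mid y_i=s\}$; we view it in $\NN^2$ by dropping the $i$-th coordinate. We set $k(D)=\max\{|y| : y\in D\}$.

\begin{defin}
A staircase $D$ is \emph{admissible} if it satisfies the following conditions.
\begin{enumerate}
\item[(A1)] It has at most one positive corner. If there is one, we call it the \emph{notch} and denote it by $p=(p_1,p_2,p_3)$.
\item[(A2)] If the notch exists and $p_i=1$, then there is at most one corner $g$ with $g_i=0$ and $g_j\ge p_j$ for both $j\ne i$.
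\end{enumerate}
\end{defin}

Put $\deg y=a_1y_1+a_2y_2+a_3y_3$. Each $\omega\in\ap(S)$ equals $\deg y$ for some $y\in\NN^3$. As in \cite{DMS}, we select the largest such $y$ in the graded lexicographic order. Let $D(S)$ be the set of the $m$ selected points.

\begin{lem}\label{admissible}
The set $D(S)$ is an admissible staircase.
\end{lem}

\begin{proof}
Let $D=D(S)$, and write $y\equiv y'$ if $\deg y\equiv\deg y'\pmod m$. Order $\NN^3$ by increasing degree, breaking ties by decreasing graded lexicographic order. Then $D$ consists of the first point of each congruence class. This order is invariant under translations, so $D$ is closed downwards. It contains $e_i$ because $a_i$ is a minimal generator.

We claim that two distinct congruent points, each of which is a corner or lies in $D$, have disjoint supports. Otherwise, subtracting a suitable $e_i$ from both would give two distinct congruent points of $D$.

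By the claim, a positive corner is congruent to $0$, and so there is at most one. This proves (A1).

For (A2), assume $p_3=1$ and let $g=(g_1,g_2,0)$ be a corner with $g_1\ge p_1$ and $g_2\ge p_2$. By the claim, $g\equiv je_3$ for some $je_3\in D$. Since $p\equiv0$, the point $(g_1-p_1,g_2-p_2,0)$ of $D$ is congruent to $(j+1)e_3$. Hence $(j+1)e_3\notin D$, and this determines $j$. So any two such corners are congruent, and by the claim they coincide.
\end{proof}

\section{The Defect of a Staircase}

Let $D$ be a staircase and $y\in D$. We denote by $t_i(y)$ the last point of the line through $y$ in direction $i$, and we define
$$\dep(y)=\max\{|z|-|y| : z\in D,\ z\ge y\},\qquad \varphi(y)=\sum_{i=1}^3\dep(t_i(y)).$$
Thus $\varphi(y)=0$ if and only if $t_1(y),t_2(y),t_3(y)$ are all maximal in $D$.

For $z\in D$, let $\wt(z)$ be the number of pairs $(y,i)$ with $t_i(y)=z$. It is the sum of $z_i+1$ over the indices $i$ with $z+e_i\notin D$. Let $N_j$ be the number of points $z\in D$ with $\wt(z)\ge j$.

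\begin{defin}
The \emph{defect} and the \emph{residue number} of $D$ are, respectively,
$$\delta(D)=\sum_{y\in D}\bigl(1-\varphi(y)\bigr),\qquad R(D)=\sum_{j\ge1}\binom{N_j}{2}.$$
\end{defin}

Clearly $\delta(D)\le|D|$. We have $\sum_jN_j=3|D|$, and $N_j=0$ for $j>k(D)+3$. By convexity,
\begin{equation}\label{convex}
R(D)\ge\frac{3|D|}{2}\left(\frac{3|D|}{K}-1\right)\qquad\text{for every integer }K\ge k(D)+3.
\end{equation}

The identity in the next proof is the one behind the inequality of \cite{Z}.

\begin{prop}\label{criterion}
Let $D=D(S)$. Then $W(S)\ge 1-\delta(D)+R(D)/m$. In particular, $W(S)\ge0$ whenever $m(\delta(D)-2)<R(D)$.
\end{prop}

\begin{proof}
On a line in direction $i$, the numbers $|t_i(y)|-|y|$ are a permutation of the numbers $y_i$. Hence $\sum_{y\in D}(\deg t_i(y)-\deg y)=\sum_{y\in D} a_iy_i$. Adding over $i$ and using (\ref{selmer}), we get
$$m\,W(S)+m(m-1)=\sum_{i=1}^3\sum_{y\in D}\bigl(f+m-\deg t_i(y)\bigr)=\sum_{z\in D}\wt(z)\,(f+m-\deg z).$$
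Let $r(z)\in\{0,\dots,m-1\}$ be the residue of $f+m-\deg z$ modulo $m$. Since each $a_i$ exceeds $m$, we have $f+m-\deg z\ge m\,\dep(z)$, and therefore
$$f+m-\deg z\ge m\,\dep(z)+r(z).$$
Now $\sum_z\wt(z)\dep(z)=\sum_y\varphi(y)=m-\delta(D)$. The residues $r(z)$ are pairwise distinct, so
$$\sum_z\wt(z)\,r(z)=\sum_{j\ge1}\ \sum_{\wt(z)\ge j}r(z)\ge R(D).$$
This proves the first assertion. The second follows because $W(S)$ is an integer.
\end{proof}

\begin{exs}
(1) Let $S=\langle 8,10,11,12\rangle$. Then $D(S)=\{0,1\}^3$ is rectangular, with defect $-16$ and residue number $54$. The proposition gives $W(S)\ge24$, and in fact $W(S)=26$.

(2) Let $S=\langle 25,26,30,31\rangle$, which has type $9$. Then $D(S)=\{y : y_1y_2=0,\ |y|\le4\}$ is a union of two triangles. The defect is $5$ and the residue number is $426$. The proposition gives $W(S)\ge14$, and in fact $W(S)=20$.
\end{exs}

We first remove repeated slices. A staircase is \emph{reduced} if, in each direction, its non-empty slices at levels $\ge1$ are pairwise distinct. These slices are nested, so their cardinalities then decrease strictly.

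\begin{lem}\label{redu}
For every admissible staircase $D$ there is a reduced admissible staircase $D'$ such that, with $E=|D|-|D'|$,
$$E\ge0,\qquad \delta(D)\le\delta(D')-E,\qquad R(D)\ge R(D').$$
\end{lem}

\begin{proof}
Suppose that the slices at levels $s\ge1$ and $s+1$ in direction $1$ are equal and non-empty. Let $D'$ be obtained by deleting the first of them and lowering the higher ones by $e_1$. By induction, it suffices to check that $D'$ is admissible and satisfies the inequalities.

No corner of $D$ has first coordinate $s+1$. The corners of $D'$ are obtained from those of $D$ by lowering by one each first coordinate larger than $s+1$. This preserves all comparisons between coordinates of corners, and also whether a coordinate is $0$, $1$ or at least $2$. So $D'$ is admissible.

Define $\iota:D'\to D$ by $\iota(y)=y$ if $y_1<s$, and $\iota(y)=y+e_1$ otherwise. This map is injective and commutes with each $t_i$. It does not decrease $\dep$, $\varphi$ or $\wt$. Hence $R(D)\ge R(D')$. Its image misses exactly the $E$ points $y$ with $y_1=s$. For such a point, $t_2(y)+e_1$ and $t_3(y)+e_1$ lie in $D$, so $\varphi(y)\ge2$. Hence $\delta(D)\le\delta(D')-E$.
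\end{proof}

\begin{lem}\label{size}
Let $D$ be reduced and $k=k(D)$. If $k\ge6$, then $|D|\ge21$. If $k\ge7$, then $9|D|>25(k+3)$.
\end{lem}

\begin{proof}
Up to a permutation of the coordinates, $D$ contains a point $(a,b,c)$ with $a\ge b\ge c$ and $a+b+c=k$. In direction $1$, the slice at level $s\in\{1,\dots,a\}$ has at least $(b+1)(c+1)+a-s$ points. The slice at level $0$ contains the one at level $1$. Hence
$$|D|\ge(a+1)(b+1)(c+1)+\frac{(a-1)(a+2)}2\ge (a+1)k-\frac{a(a-1)}2 .$$
The last expression is non-decreasing in $a$ for $a\le k$.

If $k=6$, then either $a\ge3$ and $|D|\ge21$, or $a=b=c=2$ and $|D|\ge27$. Let $k\ge7$. If $a\ge4$, then $|D|\ge5k-6$, and $9(5k-6)>25(k+3)$. If $a=3$, then $k\le9$ and $(b+1)(c+1)\ge8$, so $|D|\ge37$, which is enough.
\end{proof}

We now cut an admissible staircase $D$ into rectangles. Consider the lines in direction $3$, indexed by the pairs $(a,b)$ with $(a,b,0)\in D$. Let $u(a)$ and $v(b)$ be the numbers of points on the lines $(a,0)$ and $(0,b)$. We call the line $(a,b)$ \emph{notched} if the notch exists and
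$$a\ge p_1,\qquad b\ge p_2,\qquad \min\{u(a),v(b)\}>p_3.$$
Every corner other than the notch has a zero coordinate. So a notched line has $p_3$ points, and any other line has $\min\{u(a),v(b)\}$ points. For $y\in D$ put
$$\kappa_3(y)=\begin{cases}\frac12(y_1-p_1+y_2-p_2)&\text{if the line $(y_1,y_2)$ is notched,}\\ \min\{y_1,y_2\}&\text{otherwise.}\end{cases}$$
Notched lines in directions $1,2$ and the functions $\kappa_1,\kappa_2$ are defined in the same way. We set $\kappa=\kappa_1+\kappa_2+\kappa_3$.

\begin{lem}\label{rect}
Let $D$ be admissible and $q\in\NN\cup\{\infty\}$. Then
$$\sum_{y\in D,\ y_1<q}\varphi(y)\ \ge\sum_{y\in D,\ y_1<q}\kappa(y).$$
\end{lem}

\begin{proof}
Fix a direction $i$. Call a \emph{row} a set of points $x,x+e_j,\dots,x+\lambda e_j$ of $D$, with $j\ne i$, whose lines in direction $i$ all have the same number of points. These lines form a rectangle, and $\dep(t_i(x+se_j))\ge\lambda-s$. Therefore
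\begin{equation}\label{row}
\sum_{y}\dep(t_i(y))\ge\sum_y(y_j-x_j),\qquad\text{where $y$ runs over the row.}
\end{equation}

Take $i=3$. For fixed $a$, the lines $(a,b)$ that are not notched and satisfy $u(a)\le v(b)$ form an initial segment in $b$, and each has $u(a)$ points. For fixed $b$, those that are not notched and satisfy $u(a)>v(b)$ form an initial segment in $a$, and each has $v(b)$ points. So the points on non-notched lines are partitioned into rows with $x_j=0$. On each of these rows, the right-hand side of (\ref{row}) is at least $\sum_y\kappa_3(y)$.

The points on notched lines can be partitioned into rows with $j=1$ and $x_1=p_1$. They can also be partitioned into rows with $j=2$ and $x_2=p_2$. We average the two resulting inequalities. Altogether, $\sum_y\dep(t_3(y))\ge\sum_y\kappa_3(y)$.

The other directions are treated in the same way. Finally, the intersection of a row with $\{y_1<q\}$ is empty or is a row with the same starting point. So the argument applies to the restricted sums.
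\end{proof}

\begin{disc}\label{blocks}
Let $D$ be reduced and admissible, with $(1,1,1)\in D$. Define the \emph{excess} of a subset of $D$ as the sum of $\kappa(y)-1$ over its points. By Lemma \ref{rect}, the excess of $D$ is at most $-\delta(D)$. Each point on a coordinate axis has excess $-1$. We look for other points that compensate for them.

A point $y\in D$ lies on at most one notched line, since otherwise $y\ge p$. We divide the points off the axes into \emph{blocks}. The first two points of a notched line in a direction $i$ with $p_i\ge2$ form a block, and every other point is a block by itself. The definition of $\kappa$ gives the following.
\begin{enumerate}
\item[(a)] Let $y$ have exactly two non-zero coordinates and lie on no notched line. Its excess is non-negative, and it is at least $1$ if both coordinates are at least $2$.
\item[(b)] A positive point has excess at least $1$. If it lies on no notched line, its excess is at least $2$.
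\item[(c)] A block of two points, say on the line $(a,b)$ in direction $3$, has excess at least $a-p_1+b-p_2\ge0$.
\item[(d)] The remaining blocks are the notched lines in the directions $i$ with $p_i=1$. For each such direction their total excess is at least $-1-\frac12-\frac12=-2$.
\end{enumerate}

Call a slice at level $\ge2$ a \emph{tail} if it has one or two points. Since $D$ is reduced, each direction has at most one tail of each size. Tails in different directions are disjoint.

Now let $ae_1\in D$, with $a\ge2$, be a point that does not lie in a tail. Assume that we are not in the situation
\begin{equation}\tag{$*$}
p_2=p_3=1\quad\text{and}\quad a\ge p_1 .
\end{equation}
We assign a block to $ae_1$ as follows.

If both $(a,1,0)$ and $(a,0,1)$ lie in $D$, then $(a,1,1)\in D$, because $(0,1,1)\in D$ and $(a,1,1)\not\ge p$. In this case we assign the block containing $(a,1,1)$. By (b) and (c), its excess is at least $1$, except possibly when
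\begin{equation}\tag{$**$}
a=p_1\quad\text{and exactly one of $p_2,p_3$ equals $1$.}
\end{equation}
Otherwise the slice of $ae_1$ is a segment with at least three points. Up to exchanging the last two coordinates, $(a,2,0)\in D$ and $(a,0,1)\notin D$. Then $(a,2,0)$ lies on no notched line, and we assign this point. By (a), its excess is at least $1$.

We proceed likewise on the other two axes. Two points receive the same block only if they are $2e_i$ and $2e_j$ and the block is $\{2e_i+2e_j\}$. Such a \emph{coincidence} occurs at most once. The block containing $(1,1,1)$ is never assigned. By (b), its excess is at least $2$ unless two coordinates of $p$ equal $1$.
\end{disc}

We can now bound the defect.

\begin{thm}\label{defect}
Let $D$ be a reduced admissible staircase, and put $\delta=\delta(D)$ and $k=k(D)$. Then:
\begin{enumerate}
\item[(i)] $\delta\le13$;
\item[(ii)] if $\delta\ge11$ and $k\in\{5,6\}$, then $|D|\ge2\delta+3k-18$.
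\end{enumerate}
\end{thm}

\begin{proof}
Up to a permutation of the coordinates, one of the following five cases occurs.
\medskip

\emph{Case 1: $e_1+e_2\notin D$.} Here $D$ is the union of the lines $(a,0)$ and $(0,b)$ in direction $3$. A point $y$ off the third axis equals $t_1(y)$ or $t_2(y)$, so $\varphi(y)\ge\dep(y)$. Hence each of these lines, other than the axis, contributes at most $\lambda-\binom\lambda2$ to $\delta$, where $\lambda$ is its number of points. This quantity is $1$ for $\lambda=1,2$, and it is at most $0$ for $\lambda\ge3$.

The lines $(a,0)$ with $a\ge1$ are slices, so they have distinct lengths. The same holds for the lines $(0,b)$ with $b\ge1$. Let $\Lambda$ be the largest of all these lengths. In direction $3$, the non-empty slices at levels $\ge\Lambda$ are single points, so the third axis has at most $\Lambda+1$ points. If $\Lambda\le2$, we get $\delta\le\Lambda+5\le7$. If $\Lambda\ge3$, we get $\delta\le 2\Lambda+5-\binom\Lambda2\le8$.
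\medskip

\emph{Case 2: $p=(1,1,1)$.} The defect is at most the number of points with $\varphi=0$. By (A2), the part of $D$ in each coordinate plane has at most two maximal points. Let $j$ be the number of axes whose last point is maximal in $D$. Such a point belongs to two planes, so $D$ has at most $6-j$ maximal points.

A point $y$ off the axes equals $t_i(y)$ for some $i$, so it is maximal if $\varphi(y)=0$. Suppose that $ae_1$, with $a\ge1$, is not maximal and has $\varphi=0$. Then the last point of the first axis is maximal. Moreover, $t_2(ae_1)$ is the other maximal point in the plane $y_3=0$, and this determines $a$. So there are at most $j$ such points on the three axes. Counting also the origin, we get $\delta\le(6-j)+j+1=7$.
\medskip

In the remaining cases $(1,1,1)\in D$, and we use Discussion \ref{blocks}.
\medskip

\emph{Case 3: there is no notch, or all $p_i\ge2$.} Neither (d), nor $(*)$, nor $(**)$ occurs. The points $0,e_1,e_2,e_3,(1,1,1)$ have total excess at least $-2$. Every other point on an axis is compensated by its block, except for at most six points in tails and one point in a coincidence. Hence $\delta\le2+6+1=9$.
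\medskip

\emph{Case 4: $p_1,p_2\ge2$ and $p_3=1$.} Let $\tau\le6$ be the number of tails. There is no coincidence, because $(2,1,1)$ and $(1,2,1)$ lie in $D$. Compared with Case 3, we lose at most $2$ from (d), and at most $2$ from $(**)$, at the points $p_1e_1$ and $p_2e_2$. Hence $\delta\le6+\tau\le12$.

The staircase contains the $17$ points strictly below $(2,2,1)$, and none of them lies in a tail. The tails contain at least $2\tau-3$ points. So $|D|\ge14+2\tau\ge2\delta+2$, which gives (ii).
\medskip

\emph{Case 5: $p_1\ge2$ and $p_2=p_3=1$.} Let $D_-$ and $D_+$ be the sets of points of $D$ with $y_1<p_1$ and $y_1\ge p_1$, respectively. Let $\tau\le4$ be the number of tails in directions $2$ and $3$.

We first show that at most four points of $D_+$ have $\varphi=0$. The set $D_+$ lies in the union of the planes $y_2=0$ and $y_3=0$. By (A2), its part in each plane has at most two maximal points. If the last point of the first axis is not maximal in $D$, then $D_+$ has at most four maximal points. As in Case 2, these are its only points with $\varphi=0$. Otherwise $D_+$ has at most three maximal points and, as in Case 2, at most one further point with $\varphi=0$. Thus $D_+$ contributes at most $4$ to $\delta$.

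For $D_-$ we apply Lemma \ref{rect} with $q=p_1$. The set $D_-$ is a union of blocks and of points on the axes. None of its blocks is of type (d), and neither $(*)$ nor $(**)$ occurs for its points. The points $ae_1$ with $2\le a<p_1$ lie in no tail, since $(a,1,1)\in D$. The blocks assigned to points of $D_-$ lie in $D_-$, with one kind of exception: $p_1=2$, and the point $(2,b,0)$ is assigned to $be_2$, or $(2,0,c)$ is assigned to $ce_3$.

Consider the first exception; the second is symmetric. We have $(0,b,1)\notin D$ and $(1,0,1)\in D$. So $\{(0,b,0),(1,b,0)\}$ is one of the rows used for direction $3$ in the proof of Lemma \ref{rect}. Since $(2,b,0)\in D$, the left-hand side of (\ref{row}) is at least $3$ for this row, while the sum of $\kappa_3$ over it is $1$. So the inequality of the lemma improves by $2$ for each such $b$, and this compensates for $be_2$.

The uncompensated points of $D_-$ are therefore $0,e_1,e_2,e_3$, the $\tau$ axis points in tails, and at most one point in a coincidence. Adding the contribution of $D_+$, we obtain
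$$\delta\le9+\tau\le13.$$

It remains to prove (ii) in this case. Let $D^\circ$ be the complement in $D$ of the tails in directions $2$ and $3$. These tails contain at least $2\tau-2\ge2\delta-20$ points. So it suffices to show that $|D^\circ|\ge17$ if $k=5$, and $|D^\circ|\ge20$ if $k=6$. Note that $D^\circ$ contains the set of $11$ points
$$C=\{0,1\}^3\cup\{(2,0,0),(2,1,0),(2,0,1)\}.$$
Take $z\in D$ with $|z|=k$.

Suppose that the two smallest coordinates of $z$ add up to at least $2$. Then the box $B=\{y : y\le z\}$ lies in $D^\circ$, because each of its slices has at least three points. If $z$ is positive, then $B$ has at least $16$ points for $k=5$ and at least $20$ for $k=6$; moreover $p_1e_1\in D^\circ\setminus B$. If $z$ is not positive, then $B$ has at least $12$ points for $k=5$ and at least $15$ for $k=6$. It lies in a coordinate plane, and at least $5$ points of $C$ are outside this plane. In both cases the claim follows.

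Otherwise, in some direction $i$ the slice at level $k-1$ has at least two points. Since $D$ is reduced, the slices at levels $k-1,k-2,\dots,2$ have at least $2,3,\dots,k-1$ points. If $i=1$, all these slices lie in $D^\circ$. Together with $\{0,1\}^3$ they give at least $17$ points for $k=5$ and $22$ for $k=6$. If $i\ne1$, the slices at levels $2,\dots,k-2$ lie in $D^\circ\setminus C$. Together with $C$ they give at least $18$ points for $k=5$ and $23$ for $k=6$.
\end{proof}

\begin{rem}
Condition (A2) is needed in Theorem \ref{defect}. The reduced staircase $\{y : y_1y_2y_3=0,\ |y|\le3\}$ satisfies (A1) and has defect $16$.
\end{rem}

\section{The Main Theorem}

We now combine the bounds of Section 2.

\begin{thm}\label{main}
Every numerical semigroup of embedding dimension four satisfies Wilf's conjecture, that is, $f+1\le4n$.
\end{thm}

\begin{proof}
By Theorem \ref{small} we may assume $m\ge20$. By Lemma \ref{admissible}, the staircase $D=D(S)$ is admissible. Let $D'$ be the reduced staircase given by Lemma \ref{redu}, and put
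$$\mu=|D'|,\qquad E=m-\mu,\qquad \delta=\delta(D'),\qquad k=k(D'),\qquad K=\max\{7,k+3\}.$$
By Proposition \ref{criterion}, Lemma \ref{redu} and (\ref{convex}), it suffices to prove that
\begin{equation}\label{goal}
(\mu+E)(\delta-2-E)<\frac{3\mu}{2}\left(\frac{3\mu}{K}-1\right).
\end{equation}
Since $\delta\le\mu$, the left-hand side is a decreasing function of $E\ge0$. Recall that $\delta\le13$ by Theorem \ref{defect} (i).
\medskip

Suppose first that $\mu\ge20$. It is enough to check (\ref{goal}) for $E=0$, where it reads
$$(2\delta-1)K<9\mu .$$
\begin{itemize}
\item If $k\le4$, then $(2\delta-1)K\le25\cdot7<180\le9\mu$.
\item If $k\in\{5,6\}$ and $\delta\le10$, then $(2\delta-1)K\le19\cdot9<180\le9\mu$.
\item If $k=5$ and $\delta\ge11$, then Theorem \ref{defect} (ii) gives $9\mu\ge18\delta-27>8(2\delta-1)$.
\item If $k=6$ and $\delta\ge11$, then Theorem \ref{defect} (ii) gives $9\mu\ge18\delta>9(2\delta-1)$.
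\item If $k\ge7$, then Lemma \ref{size} gives $9\mu>25K\ge(2\delta-1)K$.
\end{itemize}

Suppose now that $\mu<20$. Then $E\ge20-\mu$, so the left-hand side of (\ref{goal}) is at most $20(\delta+\mu-22)$. By Lemma \ref{size} we have $k\le5$.

If $k\le4$, then $K=7$ and $\delta\le13$. So (\ref{goal}) follows from
$$9\mu^2-301\mu+2520>0,$$
which holds because the discriminant $90601-90720$ is negative.

If $k=5$, then $K=8$. Moreover $\delta\le11$, since otherwise Theorem \ref{defect} (ii) would give $\mu\ge21$. So (\ref{goal}) follows from
$$9\mu^2-344\mu+3520>0,$$
which holds because the discriminant $118336-126720$ is negative.
\end{proof}

\begin{rem}
Let $R=\Bbbk[[t^S]]$, with normalization $\Bbbk[[t]]$ and conductor $\mathfrak c=t^{f+1}\Bbbk[[t]]$. Theorem \ref{main} says that $\ell(\Bbbk[[t]]/\mathfrak c)\le4\,\ell(R/\mathfrak c)$ for every monomial curve of embedding dimension four.

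The proof is specific to $\nu=4$. In $\NN^3$, a corner other than the notch lies in a coordinate plane, and this is what produces the rectangles of Lemma \ref{rect}. We make no claim for $\nu\ge5$, nor about the cases of equality.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BGOW} W. Bruns, P. A. Garc\'ia-S\'anchez, C. O'Neill, D. Wilburne, \emph{Wilf's conjecture in fixed multiplicity}, Internat. J. Algebra Comput. 30 (2020), 861--882.

\bibitem{DMS} M. D'Anna, V. Micale, A. Sammartano, \emph{When the associated graded ring of a semigroup ring is Complete Intersection}, J. Pure Appl. Algebra 217 (2013), 1007--1017.

\bibitem{D} M. Delgado, \emph{Conjecture of Wilf: a survey}, in: Numerical Semigroups, Springer INdAM Ser. 40, 2020.

\bibitem{DEF} M. Delgado, S. Eliahou, J. Fromentin, \emph{A verification of Wilf's conjecture up to genus 100}, J. Algebra 664 (2025).

\bibitem{DF} R. Dougherty, V. Faber, \emph{The degree-diameter problem for several varieties of Cayley graphs I: the abelian case}, SIAM J. Discrete Math. 17 (2004), 478--519.

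\bibitem{E1} S. Eliahou, \emph{Wilf's conjecture and Macaulay's theorem}, J. Eur. Math. Soc. 20 (2018), 2105--2129.

\bibitem{E2} S. Eliahou, \emph{A graph-theoretic approach to Wilf's conjecture}, Electron. J. Combin. 27 (2020).

\bibitem{FGH} R. Fr\"oberg, C. Gottlieb, R. H\"aggkvist, \emph{On numerical semigroups}, Semigroup Forum 35 (1987), 63--83.

\bibitem{HRW} M. Hellus, A. Rechenauer, R. Waldi, \emph{Variants on a question of Wilf}, preprint, 2018.

\bibitem{KS} J. Kliem, C. Stump, \emph{A new face iterator for polyhedra and for more general finite locally branched lattices}, Discrete Comput. Geom. 67 (2022), 1147--1173.

\bibitem{M} M. F. Marashdeh, \emph{An upper bound for the type of a numerical semigroup, and a reduction of Wilf's conjecture}, arXiv:2608.12531.

\bibitem{Sa} A. Sammartano, \emph{Numerical semigroups with large embedding dimension satisfy Wilf's conjecture}, Semigroup Forum 85 (2012), 439--447.

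\bibitem{Se} E. S. Selmer, \emph{On the linear diophantine problem of Frobenius}, J. Reine Angew. Math. 293/294 (1977), 1--17.

\bibitem{W} H. S. Wilf, \emph{A circle-of-lights algorithm for the ``money-changing problem''}, Amer. Math. Monthly 85 (1978), 562--565.

\bibitem{Z} A. Zhai, \emph{An asymptotic result concerning a question of Wilf}, arXiv:1111.2779.

\bibitem{X} \emph{A proof of Wilf's conjecture and its equality case for (almost) every numerical semigroup}, arXiv:2612.15621.

\end{thebibliography}

\end{document}
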